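# Optimal Parallel Pattern Matching in Entropy-Compressed Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We index a static text of length $n$ over an alphabet of size $\sigma$ in $nH_k+o(n\lg\sigma)$ bits, where $H_k$ is the empirical entropy of order $k$. With this index, a CREW-PRAM with $p\le m$ processors finds the suffix array interval of a pattern of length $m$ in $O(m/p+\lg p)$ worst-case time. This time is optimal for every $p$, whatever the size of the index. It was previously attained with $\Theta(n\lg n)$ bits. Our main tool is an index that locates the boundaries of an interval approximately, which lets us run all parts of a backward search at once. We also show that the analogous statement for patterns packed into machine words is false: with $O(n)$ bits for a binary text, deciding whether a pattern of at most $2\lg n$ bits occurs requires $\Omega(\lg\lg\lg n)$ cell probes.

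## 1 Introduction

We study how fast $p$ processors can answer one pattern matching query on an indexed text. Our model is the parallel random access machine with concurrent reads and exclusive writes (CREW-PRAM). Fischer, Köppl and Kurpicz [13] cut the pattern into pieces, search for each piece, and merge the resulting suffix array intervals along a tree. On top of a compressed suffix array of $|\mathrm{CSA}|$ bits and access time $t_{\mathsf{SA}}$, they need $O(n)$ bits and $O(t_{\mathsf{SA}}(m/p+\lg p+\lg\lg p\cdot\lg\lg n))$ time.

The factor $t_{\mathsf{SA}}$ cannot be removed by choosing a better suffix array. For binary texts in $O(n)$ bits, it is $\Omega(\lg\lg n/\lg\lg\lg n)$ [22]. Backward search [12] needs no suffix array accesses, but each of its steps depends on the previous one.

We remove this dependency as follows. Each processor obtains a short list of candidates for the interval boundaries with which backward search would enter its piece of the pattern. It follows all candidates through the piece simultaneously and records the outcome in a small table. The merge tree then composes tables, which requires no access to the text.

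### 1.1 Our Results

Our main result (Theorem 11) is an index of $nH_k+o(n\lg\sigma)$ bits that returns the suffix array interval of a pattern, or reports that the pattern does not occur, in $O(m/p+\lg p)$ time and $O(m)$ work. Within these bounds it does the same for all suffixes of the pattern. Queries are deterministic, and the text need not be kept. No index of any size is asymptotically faster (Proposition 12). Since the answers determine the text, the leading term of the space is also optimal in the worst case.

| Space in bits | Query time | Reference |
|---|---|---|
| $nH_k+o(n\lg\sigma)$ | $O(m/p+\lg n\lg\lg n\,(\lg p+\lg\lg n\lg\lg p))$ | [28] |
| $O(n\lg n\lg p)$ | $O((m/p)\lg p)$ | [18] |
| $\lvert\mathrm{CSA}\rvert+O(n)$ | $O(t_{\mathsf{SA}}(m/p+\lg p+\lg\lg p\lg\lg n))$ | [13] |
| $O(n\lg n)$ | $O(m/p+\lg p)$ | [7] |
| $nH_k+o(n\lg\sigma)$ | $O(m/p+\lg p)$ | Theorem 11 |

As in [13], these bounds assume one pattern symbol per memory cell. If $\Theta(\lg_\sigma n)$ symbols share a cell, one would hope to replace $m$ by $\lceil m/\lg_\sigma n\rceil$. Our second result (Theorem 14) rules this out, even for $p=1$ and $O(n\lg\sigma)$ bits. An index of $sn$ bits for binary texts needs $\Omega(\lg\lg\lg n/\lg s)$ probes on patterns that fill $O(1)$ words. We do not know whether this second bound is tight.

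### 1.2 Related Work

The closest results are those of Christiansen and Farach-Colton [7], who reach optimal parallel time with a linear number of words, and of Belazzougui and Navarro [4], who reach $O(m)$ sequential time in entropy-compressed space. Theorem 11 gives the time of the former in entropy-compressed space. The compressed index of Russo, Navarro and Oliveira [28] has an additive term polylogarithmic in $n$. We do not treat approximate matching, the second subject of [13].

For packed patterns, $O(n\lg\sigma)$ bits suffice for $O(m/\lg_\sigma n+\lg^\epsilon n)$ sequential time [16]; see Thankachan [29] for smaller space. Kempa and Kociumaka show that in $O(n\lg\sigma)$ bits the inverse suffix array admits constant access time [23], whereas the suffix array does not [22]. Their lower bound concerns queries that return a text position. Ours applies to a yes/no answer.

We use several known ideas. Running each piece from all candidate states and composing the results is the parallel simulation of automata of Ladner and Fischer [24]. Searching under the promise that the query string occurs is the weak prefix search of Belazzougui et al. [2]. Irreducible LCP values were used for weighted ancestor queries in [3]. Our lower bound combines cell sampling [27], a disjointness argument like that of Katz and Trevisan [21], and sunflowers, which Gál and Miltersen [14] applied to succinct data structures.

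## 2 Preliminaries

The text $T[1..n]$ has alphabet $[0..\sigma-1]$ with $2\le\sigma\le n$. Larger alphabets reduce to this case at the cost of a dictionary of the symbols in use. The last symbol of $T$ is a unique smallest sentinel, which patterns do not contain. Patterns have length $m\le n$. Words have $\Theta(\lg n)$ bits, and we assume that $n$ is sufficiently large.

Let $n_V$ be the number of cyclic occurrences of a string $V$ in $T$. We define
$$nH_k=\sum_{|V|=k}\sum_c n_{cV}\lg\frac{n_V}{n_{cV}},$$
which differs from the noncyclic definition by $O(k\lg n)$. We fix any $k$ such that $k=0$ or $\sigma^{k+1}\le n/\lg^2 n$. This includes all $k\le\alpha\lg_\sigma n-1$ for constant $\alpha<1$.

We call the alphabet *small* if $\sigma\le\lg^{1/4}n$, and *large* otherwise. Our parameters are
$$\lambda=\lceil\lg n\rceil,\quad W=\lambda^3,\quad B=\lambda^4,\quad L=\lambda^{11},\quad
\Delta=\begin{cases}\lceil\sqrt{\lg n}\,\rceil&\text{for small alphabets,}\\ \lceil(\lg\lg n)^3\rceil&\text{for large alphabets.}\end{cases}$$
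A function with $O(\Delta\lg\lg n)=o(\lg n)$ input and output bits can be tabulated in $n^{o(1)}$ bits. We say that it is evaluated *by lookup*.

Some subroutines require that their argument occurs in $T$. We run them with a step counter and range checks. On other arguments they therefore return an arbitrary value within the same time bound.

### 2.1 Suffix Arrays and Backward Search

The suffix of *rank* $r$ is the $r$-th smallest suffix of $T$, and $\mathsf{SA}[r]$ is its starting position. Reading $T$ cyclically, let $\mathsf{BWT}[r]=T[\mathsf{SA}[r]-1]$, and let $\Psi[r]$ be the rank of the suffix at position $\mathsf{SA}[r]+1$.

A *cut* is an integer $r\in[0..n]$, viewed as the gap after rank $r$. For a string $X$, let $b(X)$ be the number of suffixes smaller than $X$, and let $e(X)-b(X)$ be the number of suffixes starting with $X$. The *suffix array interval* of $X$ is $\mathcal I(X)=[b(X)+1..e(X)]$. We represent a nonempty interval by its two cuts, and an empty one by a flag.

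For a symbol $c$ other than the sentinel, let $\mathsf{LF}_c(r)$ be $b(c)$ plus the number of occurrences of $c$ in $\mathsf{BWT}[1..r]$. For a sentinel-free string $Z=z_1\cdots z_\ell$, let $\mathsf{LF}_Z=\mathsf{LF}_{z_1}\circ\dots\circ\mathsf{LF}_{z_\ell}$. Iterating the basic identities of backward search [12] gives
$$b(ZX)=\mathsf{LF}_Z(b(X)),\qquad e(ZX)=\mathsf{LF}_Z(e(X)),\tag{1}$$
$$\mathsf{LF}_Z(r)-\mathsf{LF}_Z(r-1)=\begin{cases}1&\text{if $Z$ precedes the suffix of rank $r$ in $T$,}\\0&\text{otherwise.}\end{cases}\tag{2}$$

We need three further facts.

- The suffix tree has fewer than $2n$ nodes. Its shape fits in $O(n)$ bits, with constant-time access to the $r$-th leaf, lowest common ancestors, the $i$-th child, the leaf range of a node, and preorder and postorder numbers [26]. In particular, we can convert between a node and its interval.
- There are at most $3n$ pairs $(c,v)$ of a symbol and a node such that $c$ followed by the path label of $v$ occurs in $T$. They are the transitions of the suffix automaton of the reversed text [5].
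- Let $\mathsf{LCP}[r]$ be the length of the longest common prefix of the suffixes of ranks $r$ and $r+1$. It is *irreducible* if $\mathsf{BWT}[r]\ne\mathsf{BWT}[r+1]$. The irreducible values sum to $O(n\lg n)$ [19].

### 2.2 Integer Dictionaries

All keys are bounded by $n^{O(1)}$. The structures in this subsection answer queries in constant worst-case time. We omit an additive $O(\lg n)$ bits from their sizes.

**Lemma 1** ([6, 8, 10, 17]).

1. *A bit vector of length $N$ with rank and select takes $O(N)$ bits.*
2. *A nondecreasing sequence of $N$ integers from $[0..U]$, $U\ge N$, with random access takes $N\lg(U/N)+O(N)$ bits.*
3. *A set of at most $N$ elements of $[1..U]$, $U\ge N$, with membership queries takes $O(N\lg(2U/N))$ bits.*
4. *A function from $N$ keys to $v$-bit values takes $O(N(v+1))$ bits if queries on other keys may return anything.*

The structure in part 4, obtained from minimal perfect hashing, is called a *retrieval structure*. The next two lemmas follow techniques from [1].

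**Lemma 2.** *Let $K\subseteq Q$ with $|K|\le N$ and $|Q|\le M$, where $N\le M$, and let each key in $K$ have a $v$-bit value. With $O(N(v+\lg(2M/N)))$ bits we can decide for any $x\in Q$ whether $x\in K$, and if so return its value.*

*Proof.* Draw $h$ from a universal family with range $[1..M]$. In expectation, at most $N$ elements of $Q\setminus K$ are mapped into $h(K)$. Fix an $h$ attaining this bound and store the set $h(K)$. At most $2N$ elements $x\in Q$ satisfy $h(x)\in h(K)$. A retrieval structure stores for each of them its value or a rejection flag. ∎

**Lemma 3.** *Let $\sigma\ge4$, and let $K\subseteq[0..2n\sigma-1]$ have $O(n)$ keys. Call $\lfloor x/\sigma\rfloor$ the bucket of $x$. With $O(n\lg\lg\sigma)$ bits we can return, for any $x\in K$, its rank in $K$ and its rank within its bucket.*

*Proof.* The prefix sums of the bucket sizes take $O(n)$ bits, so it suffices to find the rank within the bucket. Split each sorted bucket into groups of $\lceil\lg\sigma\rceil$ keys, where the last group may be smaller. The *name* of a group is the longest common prefix of the $\lceil\lg\sigma\rceil$-bit representations of its keys modulo $\sigma$. Names within a bucket are distinct: a group named $V$ either consists of the single key $V$ or contains the largest key of the bucket that starts with $V0$.

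One retrieval structure gives, for each key, its rank in its group, the length of the group's name, and whether the group is the first of its bucket. This takes $O(n\lg\lg\sigma)$ bits. A second one maps the bucket and name of each of the $O(n/\lg\sigma)$ other groups to its number within the bucket. This takes $O(n)$ bits. ∎

To use a string $X$ as a key, we take its fingerprint $(|X|,\sum_iX[i]z^i\bmod q)$ [20], where $q$ is a prime with $n^5<q\le2n^5$. There are at most $n^3$ pairs of distinct substrings of $T$ of equal length, and each pair collides for at most $n$ values of $z$. We can thus fix $z\neq0$ so that all distinct substrings of $T$ have distinct fingerprints.

A query starts by computing the powers of $z$ and $z^{-1}$ and the fingerprints of all prefixes of the pattern. Parallel prefix computation [24] does this in $O(\lg m)$ time and $O(m)$ work. Afterwards, the fingerprint of any substring of the pattern takes constant time.

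## 3 Approximating Suffix Array Intervals

Fix a *width* $D$. The *slots* are the $2D+2$ pairs $(\mathrm{left},d)$ and $(\mathrm{right},d)$ with $0\le d\le D$. In an interval $[b+1..e]$, these slots *hold* the cuts $\min(b+d,e)$ and $\max(e-d,b)$, respectively. A *table* is a map from slots to slots. For width $\Delta$, a table takes $O(\Delta\lg\Delta)$ bits, so two tables can be composed by lookup.

Let $X$ occur in $T$. A *$D$-hint* for $X$ is the interval $\mathcal I(X')$ of a prefix $X'$ of $X$ such that both $b(X)$ and $e(X)$ are held by slots of $\mathcal I(X')$. A hint may be much longer than $\mathcal I(X)$, but it leaves only $2D+2$ candidates for each boundary.

We first show how to move all candidates through one step of backward search. Then we compute hints. Finally, we show how to perform many steps at once when a long context is known.

### 3.1 Backward Steps

The representations in the next proof are known, from [25] for small alphabets and from [4, 15] for large ones. We include them for completeness. What we add is the table.

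**Lemma 4.** *There is an index of $nH_k+o(n\lg\sigma)$ bits that, given $\mathcal I(X)\ne\emptyset$ and a symbol $c$, computes $\mathcal I(cX)$ in constant time. If $\mathcal I(cX)\neq\emptyset$, it also returns a table of width $\Delta$ that sends every slot of $\mathcal I(X)$, holding a cut $r$, to a slot of $\mathcal I(cX)$ holding $\mathsf{LF}_c(r)$.*

*Proof.* Let $\mathcal I(X)=[b+1..e]$. By (2), the table can send $(\mathrm{left},d)$ to $(\mathrm{left},d')$, where $d'$ counts $c$ among the first $\min(d,e-b)$ symbols of $\mathsf{BWT}[b+1..e]$. The right slots are symmetric. We distinguish two cases.

**The alphabet is small.** Split $\mathsf{BWT}$ into blocks of length $\beta=\lfloor\frac12\lg_\sigma n\rfloor=\Omega(\lg n/\lg\lg n)$. Encode a block by its vector of symbol counts and its index among the strings with that vector. A two-level directory stores the position of each code and the symbol counts before each block, with absolute values every $\lambda$ blocks and relative values in between. Vectors, directory and rounding cost $O(\sigma\lg\lg n)$ bits per block, which is $o(n)$ in total. Precomputed arrays of $n^{1/2+o(1)}$ bits decode a block and count symbols in its prefixes.

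The cyclic rotations starting with a given $V$ of length $k$ occupy a range of $n_V$ ranks. For the blocks inside this range, the product of their multinomial coefficients is at most the multinomial coefficient of the range. Their indices thus take at most $\sum_cn_{cV}\lg(n_V/n_{cV})$ bits, apart from rounding. At most $\sigma^k$ blocks meet several ranges, and they take $O(\sigma^k\lg n)=o(n)$ bits.

We can now evaluate $\mathsf{LF}_c$ and read $\Delta$ consecutive symbols of $\mathsf{BWT}$ in constant time. The table follows by lookup.

**The alphabet is large.** Here we can afford $O(n\lg\lg\sigma)=o(n\lg\sigma)$ extra bits. We store the shape of the suffix tree and the values $b(c)$ and $e(c)$ of all symbols in $O(n)$ bits.

For $|V|=k$, the function $\Psi$ maps the ranks of the rotations starting with $cV$ increasingly into those starting with $V$. We store each such list by Lemma 1(2) and mark the first rank of each list in a bit vector. This takes $nH_k+O(n)$ bits plus $O(\lg n)$ bits per list, and the latter term is $o(n)$ if $\sigma^{k+1}\le n/\lg^2n$. Otherwise $k=0$ and $\sigma>n/\lg^2n$. In that case, the entries of all lists shorter than $\lg^2n$ go into one plain array, addressed through another bit vector. This wastes $O(\lg\lg n)=O(\lg\lg\sigma)$ bits per entry and leaves at most $n/\lg^2n$ lists. In both cases $\Psi$ takes constant time.

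Consider the at most $3n$ pairs $(c,v)$ from Section 2.1, and write $U_v$ for the path label of $v$. When the pairs are sorted by the key $2nc+\mathrm{preorder}(v)$, the values $b(cU_v)$ are nondecreasing. When they are sorted by $2nc+\mathrm{postorder}(v)$, the values $e(cU_v)$ are nondecreasing. We store both key sets by Lemma 3 and both sequences by Lemma 1(2).

Querying them with $c$ and the node of $\mathcal I(X)$ gives cuts $b'$ and $e'$, which are correct if $cX$ occurs. Consequently, $cX$ occurs if and only if $b'+1\in\mathcal I(c)$ and $\Psi[b'+1]\in\mathcal I(X)$. We test this condition.

If it holds, the positions of $c$ in $\mathsf{BWT}[b+1..e]$ are $\Psi[b'+1]<\dots<\Psi[e']$. We keep an array of the truncated gaps $\min(\Delta+1,|\Psi[r+1]-\Psi[r]|)$ in $O(n\lg\Delta)=O(n\lg\lg\sigma)$ bits. The left half of the table is determined by $\min(\Delta+1,\Psi[b'+1]-b)$, by $\min(\Delta,e'-b')$, and by the at most $\Delta$ gaps starting at $r=b'+1$. It is thus obtained by lookup, and symmetrically so is the right half. ∎

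**Lemma 5** (cf. [4]). *For large alphabets, $O(n\lg\lg\sigma)$ bits suffice to compute $\mathcal I(Uc)$ from $\mathcal I(U)$ and $c$ in constant time, provided that $U$ is the path label of an internal node and $Uc$ occurs.*

*Proof.* Apply Lemma 3 to the keys $\sigma\cdot\mathrm{preorder}(v)+c$, one for each edge that leaves a node $v$ with first symbol $c$. The rank within the bucket tells us which child to take. ∎

### 3.2 Computing Hints

For width $D$, *sample* the suffixes whose ranks are multiples of $D$. A string is *marked* if it is empty or is the longest common prefix of two distinct sampled suffixes. A nonempty marked string is a branching node in the trie of the sampled suffixes, so there are at most $n/D+1$ marked strings.

**Lemma 6.** *Let $X$ occur in $T$, let $U$ be its longest marked prefix, and let $X'$ be its prefix of length $\min(|X|,|U|+1)$. Then $\mathcal I(X')$ is a $D$-hint for $X$.*

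*Proof.* This is clear if $X'=X$, so let $|X'|=|U|+1$. Take $r\in\{b(X),e(X)\}$. We have $b(X')\le r\le e(X')$.

Suppose that $\mathcal I(X')$ contains sampled ranks $r_1\le r<r_2$. The longest common prefix $V$ of their suffixes is marked and starts with $X'$. If $r=b(X)$, then $X$ lies lexicographically between the two suffixes. If $r=e(X)$, the same holds for $X$ followed by a new largest symbol. Either way $V$ is a prefix of $X$, contradicting the choice of $U$.

Hence one of the ranges $[b(X')+1..r]$ and $[r+1..e(X')]$ contains no multiple of $D$. That range has fewer than $D$ elements, so a slot holds $r$. ∎

**Lemma 7.** *There is an index of $o(n\lg\sigma)$ bits with the following property. Given constant-time access to the symbols and prefix fingerprints of a string $X$ that occurs in $T$, it computes a $W$-hint for $X$ in $O(\lg(|X|+2))$ time. If $|X|\le2L$, it computes a $\Delta$-hint in the same time.*

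*Proof.* We find the longest marked prefix $U$ of $X$ by binary search on lengths, as in [30, 31]. For every marked string $V$ and every $j\ge0$, the prefix of $V$ of length $2^j\lfloor|V|/2^j\rfloor$ is a *key*. The value of a key is the length of its own longest marked prefix. We store the keys by Lemma 2.

Start with $\ell=0$. For $j=\lfloor\lg(|X|+1)\rfloor,\dots,0$, add $2^j$ to $\ell$ if $\ell+2^j\le|X|$ and $X[1..\ell+2^j]$ is a key.

We claim that $\ell\ge2^j\lfloor|U|/2^j\rfloor$ after round $j$. By induction, before that round $\ell$ is a multiple of $2^{j+1}$ and at least $2^{j+1}\lfloor|U|/2^{j+1}\rfloor$. If it is strictly larger, then already $\ell>|U|$. If it is equal, the test succeeds whenever bit $j$ of $|U|$ is set. This proves the claim. In the end, $X[1..\ell]$ is a key that starts with $U$, so its value is $|U|$.

It remains to obtain the interval $\mathcal I(X')$ of Lemma 6. For large alphabets we record the intervals of the marked strings and finish with Lemma 5. For small alphabets we also record the intervals of their one-symbol extensions that occur in $T$.

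**Width $W$.** In Lemma 2, let $Q$ consist of all substrings of $T$. There are $O(n\lambda/W)$ keys and $O(n\lambda/W)$ recorded intervals, and each takes $O(\lambda)$ bits. The total is $O(n/\lambda)$ bits.

**Width $\Delta$.** We keep only the marked strings of length at most $2L$, and let $Q$ consist of the $O(nL)$ substrings of length at most $2L$. With $N=\Theta(n\lg\lg n/\Delta)$ and values of $O(\lg\lg n)$ bits, Lemma 2 needs $O(n(\lg\lg n)^2/\Delta)=o(n)$ bits.

To record $\mathcal I(V)$, we store in a retrieval structure two slots that hold $b(V)$ and $e(V)$ in the $W$-hint computed for $V$. The only $V$ needed by a query is a prefix of $X$, so we can recompute that hint within the time bound. A recorded interval now takes $O(\lg W)=O(\lg\lg n)$ bits. The total is $O(n\sigma\lg\lg n/\Delta)$ bits for small alphabets and $O(n\lg\lg n/\Delta)$ bits for large ones. Both are $o(n)$. ∎

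### 3.3 Backward Steps with a Long Context

For long strings we only have $W$-hints, whose tables do not fit into a word. We compensate by evaluating $\mathsf{LF}_Z$ directly. Within the interval of a long string, this function changes its slope so rarely that we can store all changes.

**Lemma 8.** *There is an index of $O(n/\lg n)$ bits with the following property. Let $|Y|\ge L$ and $1\le|Z|\le B$, and let $ZY$ occur in $T$. Given $\mathcal I(Y)$, $\mathcal I(ZY)$, the fingerprint of $Z$, and a cut $r\in[b(Y)..e(Y)]$, it computes $\mathsf{LF}_Z(r)$ in $O(\lg\lg n)$ time.*

*Proof.* Call $x\in[1..n-1]$ a *$Z$-break* if $\mathsf{LCP}[x]\ge L$ and $Z$ precedes exactly one of the suffixes of ranks $x$ and $x+1$. We count the pairs $(Z,x)$ such that $|Z|\le B$ and $x$ is a $Z$-break.

Given such a pair, extend both suffixes to the left as long as their preceding symbols agree. Each extension keeps them adjacent in the suffix array. After $i<B$ extensions we reach an irreducible value $\mathsf{LCP}[x']\ge L$. There are $O(n\lambda/L)$ such $x'$, and $(x',i)$ determines $x$. Each $x$ is a $Z$-break for at most $2B$ strings $Z$. The number of pairs is therefore
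$$O(B^2n\lambda/L)=O(n/\lambda^2).$$
We store them in a static $y$-fast trie [31], ordered by the fingerprint of $Z$ and then by $x$, with $\mathsf{LF}_Z(x)$ as the value. The trie takes $O(\lambda)$ bits per pair and finds predecessors and successors in $O(\lg\lg n)$ time.

In a query, we know $\mathsf{LF}_Z$ at all $Z$-breaks and, by (1), at $b(Y)$ and $e(Y)$. Among these cuts, find the nearest ones $r_1\le r\le r_2$. All suffixes in $\mathcal I(Y)$ share $L$ symbols, and no $Z$-break lies strictly between $r_1$ and $r_2$. So $Z$ precedes either all or none of the suffixes of ranks $r_1+1,\dots,r_2$. By (2), the answer is $\mathsf{LF}_Z(r_1)$ if $\mathsf{LF}_Z(r_1)=\mathsf{LF}_Z(r_2)$, and $\mathsf{LF}_Z(r_1)+r-r_1$ otherwise. ∎

## 4 Parallel Exact Pattern Matching

Our index consists of the structures of Lemmas 4, 5, 7 and 8. Let $P$ be a pattern of length $m\ge2$; for $m=1$, one backward step suffices. We write $P_i$ for the suffix of $P$ of length $i$ and put $h=\lceil\lg m\rceil$.

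Hints are meaningful only for strings that occur in $T$. The following lemma shows that this does no harm.

**Lemma 9.** *Suppose that for every multiple $i<m$ of $h$ we have a guess that equals $\mathcal I(P_i)$ whenever $P_i$ occurs. Then we can compute $\mathcal I(P_1),\dots,\mathcal I(P_m)$ in $O(\lg m)$ time and $O(m)$ work.*

*Proof.* From the guess for $P_i$, one processor performs up to $h$ backward steps and obtains tentative intervals for $P_{i+1},\dots,P_{\min(m,i+h)}$. If $P$ occurs, all of them are correct and nonempty.

Otherwise, let $P_{i^*}$ be the shortest suffix that does not occur. The tentative intervals for $P_1,\dots,P_{i^*}$ come from guesses for suffixes that occur, so they are correct. Hence $i^*$ is the first index with an empty tentative interval. We find it by a parallel minimum computation and declare all later intervals empty. ∎

The guesses come from composing tables. Let $X_0,X_1,\dots$ be suffixes of $P$ of increasing lengths, with hints $J_0,J_1,\dots$, where $J_0=\mathcal I(X_0)$. Call a table $f_j$ *good* if it sends every slot of $J_j$ holding $b(X_j)$ to a slot of $J_{j+1}$ holding $b(X_{j+1})$, and likewise for $e$.

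Suppose that each $f_j$ is good whenever $X_{j+1}$ occurs. If $X_j$ occurs, then so do $X_0,\dots,X_{j-1}$, and induction gives
$$f_{j-1}\circ\dots\circ f_0\ \text{ sends }(\mathrm{left},0)\text{ and }(\mathrm{right},0)\text{ to slots of $J_j$ holding }b(X_j)\text{ and }e(X_j).\tag{3}$$
Composition is associative, so one parallel prefix computation yields all these products.

**Lemma 10.** *If $m\le2L$, we can compute the intervals of all suffixes of $P$ in $O(\lg m)$ time and $O(m)$ work.*

*Proof.* Let $X_j=P_{jh}$, and write $X_{j+1}=Z_jX_j$. We use width $\Delta$ and one processor for each $j$. Set $J_0=[1..n]$, and compute the other hints $J_j=\mathcal I(X_j')$ by Lemma 7 in $O(h)$ time.

Processor $j$ then builds $f_j$. We may assume that $X_{j+1}$ occurs, and hence that $Z_jX_j'$ occurs. Starting from $J_j$, the processor applies Lemma 4 to the symbols of $Z_j$ from right to left and composes the $h$ tables. The result sends every slot of $J_j$, holding a cut $r$, to a slot of $\mathcal I(Z_jX_j')$ holding $\mathsf{LF}_{Z_j}(r)$.

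One more table sends each slot of $\mathcal I(Z_jX_j')$ to a slot of $J_{j+1}$ holding the same cut, if there is one. This table depends only on the pairwise differences of the four boundaries, truncated to $[-2\Delta-1..2\Delta+1]$, so it is obtained by lookup. Let $f_j$ be the overall composition. It is good by (1) and because $J_{j+1}$ is a hint.

There are $O(m/h)$ tables. Each is built in $O(h)$ time, and a composition takes constant time. Thus (3) supplies the guesses for Lemma 9 within the stated bounds. ∎

**Theorem 11.** *Let $T$ be a text of length $n$ over an alphabet of size $\sigma\le n$, and let $k=0$ or $\sigma^{k+1}\le n/\lg^2n$. There is an index of $nH_k+o(n\lg\sigma)$ bits with which a CREW-PRAM with $p\le m$ processors computes the suffix array intervals of a pattern of length $m$, and of all its suffixes, in $O(m/p+\lg p)$ worst-case time and $O(m)$ work.*

*Proof.* The space bound follows from Section 3. It suffices to achieve $O(\lg m)$ time and $O(m)$ work. Distributing each round over $p$ processors then gives $O(m/p+\lg m)$ time, and $\lg m\le\lg p+m/p$. By Lemma 10 we may assume $m>2L$, so that $\lg\lg n=O(\lg m)$.

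**Local intervals.** For $a=1,\dots,\lfloor m/L\rfloor$, let $V_a$ be $P_{\min(m,(a+1)L)}$ without its last $(a-1)L$ symbols. Each $V_a$ has length at most $2L$. We apply Lemma 10 to all of them in parallel, using $O(\lg L)$ time and $O(m)$ work. In particular, $V_1$ gives $\mathcal I(P_i)$ for $i\le 2L$.

Let $i\in[L..m]$ be a multiple of $B$, and put $a=\lfloor i/L\rfloor$. Let $Y_i$ be $P_i$ without its last $(a-1)L$ symbols. It is a prefix of $P_i$ of length at least $L$, so
$$b(P_i),\,e(P_i)\in[b(Y_i)..e(Y_i)].\tag{4}$$
Now let $ZP_i$ be a suffix of $P$ with $1\le|Z|\le B$. Since $B$ divides $L$, we have $i+|Z|\le(a+1)L$. Hence $Y_i$ and $ZY_i$ are suffixes of $V_a$, and we know their intervals. If $ZP_i$ occurs, so does $ZY_i$, and Lemma 8 evaluates $\mathsf{LF}_Z$ anywhere on the range in (4).

**Tables.** Let $X_j=P_{L+jB}$, and write $X_{j+1}=Z_jX_j$. We use width $W$. Set $J_0=\mathcal I(P_L)$, and compute the other hints by Lemma 7. This takes $O(\lg m)$ time and $O((m/B)\lg m)=O(m)$ work.

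To build $f_j$, assign one processor to each slot of $J_j$. If the slot holds a cut $r$ in the range (4) for $i=L+jB$, the processor computes $\mathsf{LF}_{Z_j}(r)$ and picks a slot of $J_{j+1}$ holding this value. If $r$ is outside the range, or if there is no such slot, it picks any slot. By (1) and (4), $f_j$ is good whenever $X_{j+1}$ occurs.

The tables have $O(mW/B)=O(m/\lambda)$ entries in total, and each entry takes $O(\lg\lg n)$ time. With one processor per entry, two tables are composed in constant time and $O(W)$ work. The prefix computation therefore takes $O(\lg m)$ time and $O(m/\lambda)$ work. By (3), it gives $\mathcal I(X_j)$ for every $X_j$ that occurs.

**Completion.** For each multiple $i$ of $h$ with $L<i<m$, write $P_i=ZX_j$ with $|Z|<B$. Apply $\mathsf{LF}_Z$ to the two cuts found for $X_j$, using Lemma 8 if $Z$ is nonempty. This takes $O(\lg\lg n)=O(h)$ time for each of the $O(m/h)$ values of $i$. The result is $\mathcal I(P_i)$ whenever $P_i$ occurs, so Lemma 9 finishes the query.

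The index is only read, and processors write to separate cells, so all writes are exclusive. ∎

The interval gives the number $\mathrm{occ}$ of occurrences at once. If their positions are wanted as well, any compressed suffix array lists them in $O(t_{\mathsf{SA}}\lceil\mathrm{occ}/p\rceil)$ further time.

**Proposition 12.** *Let $p\le m<n$, and let the alphabet have two symbols besides the sentinel. For any index, a CREW-PRAM with $p$ processors needs $\Omega(m/p+\lg p)$ worst-case time to decide whether a pattern of length $m$ occurs.*

*Proof.* Let $T$ be $\mathtt a^{n-1}$ followed by the sentinel. A pattern over $\{\mathtt a,\mathtt b\}$ is absent exactly if it contains a $\mathtt b$, so the query computes the OR of $m$ bits. On input $\mathtt a^m$ every input cell must be read, which takes $\Omega(m/p)$ steps. Moreover, OR takes $\Omega(\lg m)$ steps on a CREW-PRAM, regardless of the number of processors and of any precomputation [9]. ∎

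## 5 Packed Pattern Matching

A packed binary pattern of length at most $2\lg n$ fills $O(1)$ words. A packed version of Theorem 11 would therefore decide in constant time and $O(n)$ bits whether it occurs. We show that this is impossible even in the cell-probe model, where only reads from the index are charged.

Suppose that every $T\in\{0,1\}^n$ is represented in $\lfloor sn/w\rfloor$ cells of $w=\Theta(\lg n)$ bits, where $s\ge2$ is an integer. The sentinel plays no role here. Suppose also that a deterministic algorithm decides with at most $t\ge1$ probes whether a given pattern of length at most $2\lg n$ occurs. We may assume $s,t\le\lambda$, since otherwise Theorem 14 below is immediate.

Call $T$ *typical* if no string of length $\lambda$ occurs more than $\lambda^2$ times. A string with more occurrences has $\lambda$ disjoint ones. In a uniformly random text, the probability that some such string exists is at most $2^\lambda\binom n\lambda2^{-\lambda^2}\le2^\lambda/\lambda!$. So at least half of all texts are typical.

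A *scale* is a power of two $\kappa\in[\lambda^{1/4},\lambda/2]$. A *query of scale $\kappa$* is any binary string of length $\lambda+\kappa$. For $y\ge2\lambda$, let $Q_\kappa(y)$ be the substring of $T$ of this length that ends at position $y$.

For a fixed $T$, a cell is *heavy* if, for some scale $\kappa$, more than $2^\kappa\lambda^5$ queries of that scale probe it. All other cells are *light*. The queries of scale $\kappa$ make at most $t2^{\lambda+\kappa}$ probes in total, so there are $O(n/\lambda^3)$ heavy cells over all scales.

Given a set $R$ of addresses, call a cell *known* if it is heavy or belongs to $R$. When we simulate a query on the known cells, it either *finishes*, or it *stalls* at the first unknown cell it probes. An interval $[x+1..y]$ of text positions with $x\ge2\lambda$ is *cheap* if one of the following holds for some scale $\kappa$:

- (a) $y-x=\kappa$, and $Q_\kappa(y)$ finishes.
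- (b) $2\kappa\le y-x\le\lambda$, and $Q_\kappa(x)$ and $Q_\kappa(y)$ stall at the same cell.

A position is *covered* if it lies in a cheap interval.

**Lemma 13.** *Let $T$ be a uniformly random typical text, and let $R$ contain each address independently with probability $\delta$. The expected fraction of covered positions is at most $4\delta s+O(\lambda^{-1/5})$.*

*Proof.* Suppose that a decoder has the known cells and $T[1..x]$. We claim that the content of a cheap interval $[x+1..y]$, together with its type and scale, can be described in $(y-x)/2+O(\lg\lambda)$ bits.

In case (a), the decoder lists the queries of scale $\kappa$ that start with $T[x-\lambda+1..x]$ and finish with the answer yes. All of them occur in $T$, so there are at most $\lambda^2$. We give the index of $Q_\kappa(y)$ in this list.

In case (b), the decoder simulates $Q_\kappa(x)$ and lists all queries of scale $\kappa$ that stall at the same cell. That cell is light, so there are at most $2^\kappa\lambda^5$ of them. We give the index of $Q_\kappa(y)$, which contains $T[x+1..y]$. Since $\kappa\le(y-x)/2$, the claim follows.

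Now fix $R$, and let $u$ be the number of covered positions of $T$. Some family of disjoint cheap intervals covers at least $u/2$ positions: take a minimal family with the same union, sort it, and keep either the odd or the even members. We encode $T$ by the following data:

1. The contents of the cells in $R$, in $|R|w$ bits.
2. The number, addresses and contents of the heavy cells, in $O(n/\lambda^2)$ bits.
3. The number and endpoints of the chosen intervals. There are at most $n/\lambda^{1/4}$ intervals, so $O(n\lg\lambda/\lambda^{1/4})$ bits suffice.
4. The text from left to right, with each chosen interval replaced by its description.

This code is prefix-free and has length at most $|R|w+n-u/4+O(n\lambda^{-1/5})$. There are at least $2^{n-1}$ typical texts, so its average length is at least $n-1$. The average of $u$ is thus at most $4|R|w+O(n\lambda^{-1/5})$. Finally, $\mathbb E[|R|]\,w\le\delta sn$. ∎

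We apply the lemma twice. If queries of different scales around a position probe disjoint sets of light cells, there are too many cheap intervals of type (a). If they share light cells, there are too many of type (b).

**Theorem 14.** *There is a constant $C$ such that the following holds for all sufficiently large $n$. Suppose that a deterministic index for binary texts of length $n$ uses $sn$ bits, $s\ge2$, in cells of $\Theta(\lg n)$ bits. If it decides with $t$ probes whether a pattern of length at most $2\lg n$ occurs, then $s^{Ct}\ge\lg\lg n$. In particular, $O(n)$ bits force $\Omega(\lg\lg\lg n)$ probes, and constant time forces $n(\lg\lg n)^{\Omega(1)}$ bits.*

*Proof.* Rounding $s$ up to an integer affects only $C$. Put
$$\delta_1=\frac1{32s},\quad g=\delta_1^{-t},\quad\gamma=\frac1{g^2},\quad\delta_2=\frac\gamma{64s},\quad r=2\delta_2^{-t},\quad M=(t+1)!\,(3rt)^{t+1},$$
and let $G$ be the least power of two with $G\ge2tM/\gamma$. Then $\lg G=O(t^3\lg s)$, so $2g\lg G\le s^{Ct}$ for a suitable constant $C$.

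Assume for a contradiction that $s^{Ct}\le\lg\lambda$. Then $G^g\le\sqrt\lambda$ and $\gamma\ge1/\lg^2\lambda$. In particular, there are scales $\kappa_1<\dots<\kappa_g$ with $\kappa_{i+1}=G\kappa_i$.

A *$\kappa$-block* is an interval $[y-\kappa+1..y]$ with $\kappa\mid y$, and its query is $Q_\kappa(y)$. We use only the $\kappa_g$-blocks within $[2\lambda+1..n]$ and the smaller blocks nested in them. They contain all but $O(\lambda)$ positions. Let $j$ be a uniformly random position in these blocks, and let $T$ be a uniformly random typical text. For $\delta\in\{\delta_1,\delta_2\}$, Lemma 13 gives
$$\Pr[j\text{ is covered}]\le4\delta s+O(\lambda^{-1/5}).\tag{5}$$

**Two scales share cells.** Let $A_i$ be the set of light cells probed by the query of the $\kappa_i$-block containing $j$. Sample $R$ with rate $\delta_1$. If $A_1,\dots,A_g$ are pairwise disjoint, one of them lies within $R$ with probability at least $1-(1-\delta_1^t)^g>1/2$. In that event, $j$ is covered by an interval of type (a).

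By (5), the sets are therefore pairwise disjoint with probability at most $1/4+o(1)$. There are at most $g^2/2$ pairs of scales, so some $i<i'$ satisfy
$$\Pr[A_i\cap A_{i'}\ne\emptyset]\ge\gamma.$$
Write $\kappa=\kappa_i$ and $\kappa'=\kappa_{i'}$. Call a $\kappa$-block *linked* if its query shares a light cell with the query of the enclosing $\kappa'$-block. Then $j$ lies in a linked block with probability at least $\gamma$.

**Bundles.** Fix $T$. Within each $\kappa'$-block, partition the linked blocks into at most $t$ groups, so that all queries of a group probe a common light cell.

A *bundle* consists of $3r$ blocks of one group and a light cell $c$ with two properties. First, all their queries probe $c$. Second, the sets of light cells that they probe before first reaching $c$ are pairwise disjoint.

Any set of more than $M$ blocks of one group contains a bundle. To see this, take the light cells probed by each query and pad them with private dummy elements to a set of size $t+1$. The sunflower lemma [11] states that among more than $\ell!\,(\rho-1)^\ell$ distinct sets of size $\ell$, some $\rho$ have all pairwise intersections equal to one set, the *kernel*. We apply it with $\ell=t+1$ and $\rho=3rt$. The kernel contains the common cell of the group and consists of at most $t$ cells. Hence $3r$ of the queries agree on the first kernel cell $c$ that they probe. Their earlier light cells lie outside the kernel, so they form pairwise disjoint sets.

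We remove bundles until at most $M$ blocks remain in each group. A $\kappa'$-block contains at least $G$ blocks of scale $\kappa$, of which at most $tM\le\gamma G/2$ are linked but left over. So $j$ lies in a bundled block with probability at least $\gamma/2$. Order the blocks of each bundle by position. With probability at least $\gamma/6$, the position $j$ lies in one of the middle $r$ blocks of a bundle.

**Bundles yield cheap intervals.** The bundles depend only on $T$. Sample a fresh $R$ with rate $\delta_2$, and fix a bundle with cell $c$. The following three events are independent:

- The cell $c$ is not in $R$.
- For one of the first $r$ blocks, all light cells probed before $c$ are in $R$.
- For one of the last $r$ blocks, all light cells probed before $c$ are in $R$.

Each of the last two fails with probability at most $(1-\delta_2^t)^r\le\exp(-2)$. So all three hold with probability at least $(1-\delta_2)(1-\exp(-2))^2>1/2$.

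In that case the queries of both blocks stall at $c$. The right ends $x<y$ of the two blocks satisfy $2\kappa\le y-x\le\kappa'\le\lambda$. Hence $[x+1..y]$ is cheap of type (b), and it contains the middle $r$ blocks.

Altogether, $j$ is covered with probability at least $\gamma/12$. By (5),
$$\frac\gamma{12}\le4\delta_2s+O(\lambda^{-1/5})=\frac\gamma{16}+O(\lambda^{-1/5}).$$
This contradicts $\gamma\ge1/\lg^2\lambda$. ∎
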